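\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\zeros}{{\sf Zeros}}

\begin{document}

\title[Liquid and crystalline phases of zeros]{On the liquid and crystalline phases of zeros for random polynomials with regularly varying coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the zeros near the unit circle of the polynomials $\sum_{k=0}^n b(k)\xi_kz^k$, where $b$ is regularly varying and the $\xi_k$ are i.i.d., centered and square integrable. Kabluchko, Khoruzhenko and Marynych showed that the local limit of the zeros is liquid, weakly crystalline or strongly crystalline, depending on $b$. We give a short proof of their theorem under the same assumptions, including the joint convergence at several angles. All three phases are deduced from one central limit theorem. Its input is the weak limit of a deterministic measure on $[0,1]$ that records the variances of the terms. This limit has a density in the liquid phase and consists of two atoms in the crystalline phases.
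\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random polynomials with regularly varying coefficients}
Let $\xi_0,\xi_1,\ldots$ be independent copies of a complex (possibly real) random variable $\xi$ with
\[
\E\xi=0,\qquad \sigma^2:=\E|\xi|^2\in(0,\infty),
\]
and put $\tau:=\E\xi^2$. Let $b:[0,\infty)\to\mathbb{R}$ be measurable, eventually positive and regularly varying with index $\alpha\in\mathbb{R}$. This means that $b(\lambda x)/b(x)\to\lambda^\alpha$ as $x\to\infty$, for every $\lambda>0$. These assumptions are in force throughout. We write
\[
P_n(z):=\sum_{k=0}^n b(k)\xi_kz^k,\qquad B_n:=\sum_{k=0}^n b^2(k),\qquad B_\infty:=\lim_{n\to\infty}B_n .
\]
If $B_\infty<\infty$, then for each fixed $\psi$ the series $P_\infty(\ee^{\ii\psi}):=\sum_{k\ge0}b(k)\xi_k\ee^{\ii k\psi}$ converges almost surely and in $L^2$.

\subsection{Motivation and background}
Bogomolny, Bohigas and Leboeuf \cite{BBL} predicted that the zeros of a random polynomial pass from a crystal-like to a liquid-like pattern as the variances of its coefficients grow. For $P_n$, this was proved by Kabluchko, Khoruzhenko and Marynych \cite{KKM}. For suitable radii $r_n$ and constants $c_n$ they found the limit of the random entire function
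\begin{equation}\label{eq:window}
u\mapsto c_n^{-1}P_n(r_n\ee^{u/n+\ii\psi}),
\end{equation}
jointly for finitely many angles $\psi$, and hence the limit of its zeros. There are three phases, listed in Table~\ref{tab:1}. This trichotomy is the main theorem of \cite{KKM}. It comprises Theorems 3.1, 3.6, 3.7 and 3.11 there, together with their corollaries on zeros.

The proof in \cite{KKM} treats the phases one at a time. Each has its own truncation and iterated limit, its own estimates of oscillating sums, and its own Lindeberg argument. The weak crystalline phase also uses de Haan's class $\Pi$ and a theorem of Bojani\'c and Seneta \cite{BS}.

\subsection{Main findings}
We prove the whole trichotomy from the Lindeberg--Feller theorem and the basic facts on regular variation. On the circle $|z|=r_n$, the $k$th term of $P_n/c_n$ has variance $\sigma^2w_{n,k}$, where $w_{n,k}=b^2(k)r_n^{2k}/c_n^2$. Consider the measure
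\[
\mu_n=\sum_k w_{n,k}\,\delta_{k/n}\quad\text{on }[0,1].
\]
The proof rests on two observations.
\begin{enumerate}
\item[(i)] Since $b(k+1)/b(k)\to1$, the total variation of the sequence $k\mapsto w_{n,k}$ tends to zero, provided that its first terms and its last term do. This gives the Lindeberg condition and removes all oscillating sums, in every phase. The limit of \eqref{eq:window} is then a Gaussian function determined by $\lim\mu_n$.
\item[(ii)] For $\alpha>-1/2$, the limit of $\mu_n$ is given by Karamata's theorem. For $\alpha\le-1/2$, one crude polynomial bound on $b(k)/b(n)$ shows that the mass escapes to the two endpoints. The same bound serves both crystalline phases.
\end{enumerate}
When $B_\infty<\infty$, the first weights do not tend to zero. We then set the initial terms aside, and they converge to $P_\infty(\ee^{\ii\psi})$.

\begin{table}[ht]
\centering
\caption{The three phases. Here $G$ is a Gaussian entire function, and $N,\hat N$ are Gaussian variables. In the crystalline phases $r_n$ is defined in \eqref{eq:radius}.}\label{tab:1}
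\small
\begin{tabular}{lllll}
\toprule
Phase & Condition & $c_n^2$ & $\lim\mu_n$ & Limit of \eqref{eq:window}\\
\midrule
Liquid ($r_n=1$) & $\alpha>-1/2$ & $nb^2(n)$ & $x^{2\alpha}\dd x$ & $G(u)$\\
Weak crystalline & $\alpha=-1/2$, $B_\infty=\infty$ & $B_n$ & $\delta_0+\delta_1$ & $\hat N+\ee^uN$\\
Strong crystalline & $B_\infty<\infty$ & $1$ & $B_\infty\delta_0+\delta_1$ & $P_\infty(\ee^{\ii\psi})+\ee^uN$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Relevant work on random polynomials}
The closest work is \cite{KKM}, and we know of no other proof of the trichotomy. The normalizations and the limits are due to its authors. We also take from them the separation of small and large indices in the crystalline phases. The cut-off $n/a_n^2$ used below, and summation by parts for an oscillating sum, both occur in their treatment of the weak phase. Our contribution is the reduction to $\lim\mu_n$ (Proposition~\ref{prop:clt}) and the short common estimate for the two crystalline phases (Lemma~\ref{lem:atom}). No result of \cite{KKM} is used.

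Combining a functional central limit theorem with Hurwitz's theorem is a standard method. See Starr's account \cite{Starr} of his work with Ledoan and Merkli, Shirai \cite{Shirai}, and Iksanov, Kabluchko and Marynych \cite{IKM}. Flasche and Kabluchko \cite{FK} applied it to power series with regularly varying coefficients of index $\alpha>-1/2$. The tightness argument below is a version of the second moment criterion in \cite{Shirai}. Our check of the Lindeberg condition is the classical one for weighted sums of i.i.d.\ variables \cite{HS}. That two competing terms produce equally spaced zeros is familiar from the theory of partition functions \cite{BBCKK,KK}.

\subsection{Organization of paper}
Section~\ref{sec:clt} contains the central limit theorem. Section~\ref{sec:phases} applies it to the three phases and passes to the zeros. The textbook results that we quote, labelled (A1)--(A6), are stated in the Appendix.

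\subsection{Notation}
Angles $0\le\psi_1<\cdots<\psi_m<2\pi$ are fixed throughout. Let $\mathcal{A}(\C)$ be the space of entire functions with the topology of locally uniform convergence. The arrow $\Longrightarrow$ denotes convergence in distribution, on $\mathcal{A}(\C)^m$ unless stated otherwise, and $u$ is the variable of the functions. Complex variables are called jointly Gaussian if their real and imaginary parts are. The degree $n$ is always assumed to be large, and limits are taken as $n\to\infty$.

\section{A central limit theorem for slowly changing weights}\label{sec:clt}

For a finite measure $\mu$ on $[0,1]$, let $G^\mu=(G^\mu_1,\ldots,G^\mu_m)$ be a centered Gaussian vector of entire functions with
\begin{equation}\label{eq:cov}
\begin{aligned}
\E\big[G^\mu_i(u)\overline{G^\mu_j(v)}\big]&=\sigma^2\,\ind_{\{i=j\}}\int\ee^{x(u+\bar v)}\mu(\dd x),\\
\E\big[G^\mu_i(u)G^\mu_j(v)\big]&=\tau\,\ind_{\{\psi_i+\psi_j\in2\pi\Z\}}\int\ee^{x(u+v)}\mu(\dd x).
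\end{aligned}
\end{equation}
For the measures that we need, its existence is a by-product of the next proof.

\begin{prop}\label{prop:clt}
Let $r_n\ge1$ and $c_n>0$, and let $0\le q_n\le n$ be integers. Put $w_{n,k}:=b^2(k)r_n^{2k}/c_n^2$ for $q_n\le k\le n$, and $w_{n,k}:=0$ for all other $k\in\Z$. Assume that
\begin{enumerate}
\item[(a)] the measures $\mu_n:=\sum_kw_{n,k}\delta_{k/n}$ converge weakly to a finite measure $\mu$ on $[0,1]$;
\item[(b)] $w_{n,n}\to0$, and $w_{n,k}\to0$ for every fixed $k$.
\end{enumerate}
Then the functions
\[
F_{n,j}(u):=\frac1{c_n}\sum_{k=q_n}^n b(k)\xi_k\big(r_n\ee^{u/n+\ii\psi_j}\big)^k
\]
satisfy $(F_{n,1},\ldots,F_{n,m})\Longrightarrow G^\mu$.
\end{prop}

\begin{proof}
By (a), $M:=\sup_n\sum_kw_{n,k}$ is finite.

\smallskip\noindent{\sc Total variation of the weights.}
By (A1) there are $\varepsilon_k\ge0$ with $\varepsilon_k\to0$ and $b^2(k+1)\ge(1-\varepsilon_k)b^2(k)$ for all $k\ge0$. As $r_n\ge1$, this gives $w_{n,k}-w_{n,k+1}\le\varepsilon_kw_{n,k}$ for $0\le k<n$. The upward and downward steps of a finitely supported sequence have the same sum, so
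\begin{equation}\label{eq:flat}
D_n:=\sum_{k\in\Z}|w_{n,k}-w_{n,k+1}|\le2w_{n,n}+2\sum_{k=0}^{n-1}\varepsilon_kw_{n,k}\longrightarrow0 .
\end{equation}
Indeed, by (b) the upper limit of the right-hand side is at most $2M\sup_{k\ge K}\varepsilon_k$ for every $K$. Note also that $\max_kw_{n,k}\le D_n$.

\smallskip\noindent{\sc Covariances.}
Put $W_n(z):=\sum_kw_{n,k}z^k$. Then
\begin{align*}
\E\big[F_{n,i}(u)\overline{F_{n,j}(v)}\big]&=\sigma^2\,W_n\big(\ee^{(u+\bar v)/n+\ii(\psi_i-\psi_j)}\big),\\
\E\big[F_{n,i}(u)F_{n,j}(v)\big]&=\tau\,W_n\big(\ee^{(u+v)/n+\ii(\psi_i+\psi_j)}\big).
\end{align*}
Let $z=\ee^{s/n+\ii\theta}$ with $s\in\C$ and $\theta\in\mathbb{R}$ fixed. If $\theta\in2\pi\Z$, then $W_n(z)=\int\ee^{sx}\mu_n(\dd x)\to\int\ee^{sx}\mu(\dd x)$. Otherwise $1-z$ has a nonzero limit, while
\[
|(1-z)W_n(z)|=\Big|\sum_{k=0}^{n+1}(w_{n,k}-w_{n,k-1})z^k\Big|\le\ee^{2|s|}D_n,
\]
so $W_n(z)\to0$. Thus the covariances converge to \eqref{eq:cov}.

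\smallskip\noindent{\sc The Lindeberg condition.}
A vector made of finitely many values $F_{n,j}(u)$ is a sum of independent centered vectors $X_{n,k}$ with $\|X_{n,k}\|\le C\sqrt{w_{n,k}}\,|\xi_k|$, where $C$ does not depend on $n$ or $k$. For $\delta>0$,
\[
\sum_k\E\big[\|X_{n,k}\|^2\ind_{\{\|X_{n,k}\|>\delta\}}\big]\le C^2M\,\E\big[|\xi|^2\ind_{\{C\sqrt{D_n}|\xi|>\delta\}}\big]\longrightarrow0
\]
by \eqref{eq:flat}. Hence the finite-dimensional distributions converge, by (A5).

\smallskip\noindent{\sc Tightness.}
For any $v_0,\ldots,v_n\in\C$, expanding the exponential gives
\begin{equation}\label{eq:sup}
\E\sup_{|u|\le R}\Big|\sum_{k=0}^nv_k\xi_k\ee^{uk/n}\Big|
\le\sum_{d\ge0}\frac{R^d}{d!}\,\E\Big|\sum_{k=0}^n v_k\xi_k(k/n)^d\Big|
\le\sigma\ee^R\Big(\sum_{k=0}^n|v_k|^2\Big)^{1/2}.
\end{equation}
So $\E\sup_{|u|\le R}|F_{n,j}(u)|\le\sigma\ee^R\sqrt M$ for all $n$ and $R$. Tightness follows from Markov's inequality and Montel's theorem.
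\end{proof}

\section{Zeros near the boundary of the unit disk}\label{sec:phases}

\subsection{Case $\alpha>-1/2$: the liquid phase}

\begin{theorem}\label{thm:liquid}
Let $\alpha>-1/2$ and $\mu(\dd x)=x^{2\alpha}\dd x$ on $[0,1]$. Then
\[
\bigg(\frac{P_n(\ee^{u/n+\ii\psi_j})}{b(n)\sqrt n}\bigg)_{j=1}^m\Longrightarrow G^\mu .
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:clt} with $r_n=1$, $q_n=0$ and $c_n^2=nb^2(n)$. Condition (b) holds because $w_{n,n}=1/n$ and $c_n\to\infty$. Condition (a) holds because, by (A1) and (A3),
\[
\mu_n([0,x])=\frac{B_{\lfloor nx\rfloor}}{nb^2(n)}\longrightarrow\frac{x^{2\alpha+1}}{2\alpha+1},\qquad 0<x\le1.\qedhere
\]
\end{proof}

\subsection{Case $\alpha\le-1/2$: the two crystalline phases}
If $B_\infty<\infty$, put $c_n=1$. If $B_\infty=\infty$, which forces $\alpha=-1/2$, take any $c_n>0$ with $c_n^2\sim B_n$. In both cases $nb^2(n)/c_n^2\to0$ by (A3). We may therefore choose a sequence $a_n$, and define $r_n$, so that
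\begin{equation}\label{eq:radius}
a_n\to\infty,\qquad a_n\ee^{-a_n}\sim\frac{nb^2(n)}{c_n^2},\qquad r_n:=\ee^{a_n/(2n)} .
\end{equation}
By (A4), $b(n)$ and $c_n$ lie between two powers of $n$. Hence $a_n=O(\log n)$.

Let $(N_j)_{j=1}^m$ and $(\hat N_j)_{j=1}^m$ be centered Gaussian vectors, independent of each other and of $(\xi_k)$, with the common law given by
\begin{equation}\label{eq:N}
\E[N_i\overline{N_j}]=\sigma^2\ind_{\{i=j\}},\qquad\E[N_iN_j]=\tau\ind_{\{\psi_i+\psi_j\in2\pi\Z\}} .
\end{equation}
By \eqref{eq:cov}, $G^{\delta_1}$ has the law of $(\ee^uN_j)_j$, and $G^{\delta_0+\delta_1}$ has the law of $(\hat N_j+\ee^uN_j)_j$.

\begin{theorem}\label{thm:crystal}
Let $\alpha\le-1/2$, and let $c_n$ and $r_n$ be as above. Then
\[
\big(c_n^{-1}P_n(r_n\ee^{u/n+\ii\psi_j})\big)_{j=1}^m\Longrightarrow\big(A_j+\ee^uN_j\big)_{j=1}^m,
\]
where $A_j=P_\infty(\ee^{\ii\psi_j})$ if $B_\infty<\infty$ (the strong phase), and $A_j=\hat N_j$ if $B_\infty=\infty$ (the weak phase).
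\end{theorem}

Put $k_n:=\lceil n/a_n^2\rceil$, so that $k_n\to\infty$ and $k_n/n\to0$. For indices below $k_n$ the radius has no effect:
\begin{equation}\label{eq:head}
1\le r_n^{2k}\le\ee^{1/a_n}\longrightarrow1,\qquad 0\le k<k_n .
\end{equation}
The next lemma deals with all the other indices.

\begin{lemma}\label{lem:atom}
The weights $w_{n,k}=b^2(k)r_n^{2k}/c_n^2$ satisfy $w_{n,n}\to0$, and
\[
\sum_{k=k_n}^nw_{n,k}\delta_{k/n}\to\delta_1\ \text{ weakly},\qquad\sum_{k=k_n}^nb^2(k)=o(c_n^2).
\]
\end{lemma}

\begin{proof}
Write $a=a_n$. By \eqref{eq:radius}, uniformly in $k$,
\[
w_{n,k}=(1+o(1))\,\frac{b^2(k)}{b^2(n)}\cdot\frac an\,\ee^{-a(1-k/n)} .
\]
In particular, $w_{n,n}\sim a/n\to0$. For $k_n\le k\le n$, Potter's bound (A2) gives $b^2(k)\le Ca^{2p}b^2(n)$. Hence $\sum_{k=k_n}^nb^2(k)=O(a^{2p+1}\ee^{-a})\,c_n^2=o(c_n^2)$. By the same bound, the indices $k\ge k_n$ with $1-k/n\ge a^{-1/2}$ have total weight $O(a^{2p+1}\ee^{-\sqrt a})\to0$.

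For the remaining indices $k/n\to1$ uniformly, so $b(k)/b(n)\to1$ uniformly by (A1). Their total weight is therefore asymptotic to
\[
\frac an\sum_{0\le h<n/\sqrt a}\ee^{-ah/n}=\frac{a/n}{1-\ee^{-a/n}}\big(1+O(\ee^{-\sqrt a})\big)\longrightarrow1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
{\sc The weak phase.}
By \eqref{eq:head} and the last claim of Lemma~\ref{lem:atom},
\[
\sum_{k<k_n}w_{n,k}\sim\frac1{c_n^2}\Big(B_n-\sum_{k=k_n}^nb^2(k)\Big)\longrightarrow1 .
\]
This mass lies in $[0,a_n^{-2}]$. Together with the lemma, this shows that $\sum_{k=0}^nw_{n,k}\delta_{k/n}\to\delta_0+\delta_1$. Also $w_{n,n}\to0$, and $w_{n,k}\to0$ for fixed $k$ because $c_n\to\infty$ and $r_n\to1$. Proposition~\ref{prop:clt} with $q_n=0$ gives the result.

\smallskip\noindent{\sc The strong phase.}
Write $P_n(r_n\ee^{u/n+\ii\psi_j})=H_{n,j}(u)+F_{n,j}(u)$, where $H_{n,j}$ collects the terms with $k<k_n$. Lemma~\ref{lem:atom} and Proposition~\ref{prop:clt} with $q_n=k_n\to\infty$ give $(F_{n,j})_j\Longrightarrow(\ee^uN_j)_j$. By \eqref{eq:head}, for each $u$,
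\[
\E\big|H_{n,j}(u)-P_\infty(\ee^{\ii\psi_j})\big|^2=\sigma^2\sum_{k<k_n}b^2(k)\big|r_n^k\ee^{uk/n}-1\big|^2+\sigma^2\sum_{k\ge k_n}b^2(k)\longrightarrow0 .
\]
The functions $H_{n,j}$ are tight by \eqref{eq:sup} and \eqref{eq:head}, so $(H_{n,j})_j\Longrightarrow(P_\infty(\ee^{\ii\psi_j}))_j$. Finally, $(H_{n,j})_j$ and $(F_{n,j})_j$ are independent, so their sum converges to the sum of independent copies of the two limits.
\end{proof}

\begin{rem}[The normalizations of \cite{KKM}]
Condition \eqref{eq:radius} covers each of the choices made in \cite{KKM}.
\begin{enumerate}
\item[(i)] The sequence $a_n=-W_{-1}(-nb^2(n)/c_n^2)$, where $W_{-1}$ is the lower real branch of the Lambert function, satisfies \eqref{eq:radius} with equality.
\item[(ii)] In the weak phase \cite{KKM} takes $c_n^2=\int_0^nb^2(t)\,\dd t$. This integral, assumed finite, is asymptotic to $B_n$ by (A1) and $B_\infty=\infty$.
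\item[(iii)] For $\alpha<-1/2$, \cite{KKM} also allows
\[
a_n=-\log(nb^2(n))+\log\log n+\log(-2\alpha-1).
\]
Here $a_n\sim(-2\alpha-1)\log n$ by (A4), and \eqref{eq:radius} follows.
\end{enumerate}
In \cite{KKM} the real and imaginary parts of $\xi$ are taken to be uncorrelated, and then $\tau$ is the difference of their variances. The condition $\psi_i+\psi_j=2\pi$ in the crystalline theorems there must be read modulo $2\pi$, as in \eqref{eq:N}, to include the angle $0$.
\end{rem}

\subsection{Convergence of zeros}
For an entire function $f\not\equiv0$, let $\zeros(f)$ be the counting measure of its zeros, with multiplicities. Put $\zeros(0):=0$. Locally finite point measures on $\C$ carry the vague topology.

\begin{corollary}\label{cor:zeros}
Put $r_n=1$ if $\alpha>-1/2$, and define $r_n$ by \eqref{eq:radius} otherwise. The point processes $\zeros\big(u\mapsto P_n(r_n\ee^{u/n+\ii\psi_j})\big)$, $j=1,\ldots,m$, converge jointly in distribution. In the liquid phase the limits are $\zeros(G_j^\mu)$, with $\mu(\dd x)=x^{2\alpha}\dd x$. In the crystalline phases they are the lattices
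\[
\log(-A_j/N_j)+2\pi\ii\Z,\qquad j=1,\ldots,m .
\]
\end{corollary}

\begin{proof}
A centered complex Gaussian variable with positive variance has no atoms. So $G^\mu_j(0)$, $N_j$ and $\hat N_j$ are a.s.\ nonzero, and no limit function vanishes identically. The convergence follows from Theorems~\ref{thm:liquid} and~\ref{thm:crystal}, (A6) and the continuous mapping theorem. The zeros of $A_j+\ee^uN_j$ form the stated lattice whenever $A_j\ne0$.

It remains to check that $P_\infty(\ee^{\ii\psi_j})\ne0$ a.s.\ in the strong phase. Apply Proposition~\ref{prop:clt} with $r_n=1$, $q_n=\lceil n/2\rceil$ and $c_n^2=nb^2(n)$. Condition (b) is clear, and by (A1) condition (a) holds with $\mu(\dd x)=x^{2\alpha}\ind_{[1/2,1]}(x)\,\dd x$. Thus $Y_n:=F_{n,j}(0)$ converges in distribution to an atomless law, which implies $\sup_z\PP\{Y_n=z\}\to0$. Since $Y_n$ is independent of $P_\infty(\ee^{\ii\psi_j})-c_nY_n$, this supremum is an upper bound for $\PP\{P_\infty(\ee^{\ii\psi_j})=0\}$.
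\end{proof}

\appendix
\section{Auxiliary results}

The following standard facts were used above.

\begin{enumerate}
\item[(A1)] \emph{Uniform convergence} \cite[Theorem 1.5.2]{BGT}. As $x\to\infty$, $b(\lambda x)/b(x)\to\lambda^\alpha$ uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

\item[(A2)] \emph{Potter's bound} \cite[Theorem 1.5.6]{BGT}. There are $C,p,k_0>0$ such that $b^2(k)\le C(n/k)^pb^2(n)$ whenever $k_0\le k\le n$.

\item[(A3)] \emph{Karamata's theorem.} We have
\[
\frac{B_n}{nb^2(n)}\longrightarrow\int_0^1x^{2\alpha}\dd x=
\begin{cases}(2\alpha+1)^{-1},&\alpha>-1/2,\\ \infty,&\alpha\le-1/2.\end{cases}
\]
The first case is \cite[Proposition 1.5.8]{BGT} applied to $x\mapsto b^2(\lfloor x\rfloor)$. The second follows from (A1), which shows that the lower limit is at least $\int_\varepsilon^1x^{2\alpha}\dd x$ for every $\varepsilon\in(0,1)$.

\item[(A4)] \emph{Polynomial growth} \cite[Proposition 1.3.6]{BGT}. As $x\to\infty$, $\log b(x)/\log x\to\alpha$.

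\item[(A5)] \emph{The Lindeberg--Feller theorem} \cite[Proposition 2.27]{vdV}. For each $n$, let $(X_{n,k})_k$ be finitely many independent centered vectors in $\mathbb{R}^d$ with finite second moments. Suppose that the covariance matrix of $\sum_kX_{n,k}$ tends to $\Sigma$, and that $\sum_k\E[\|X_{n,k}\|^2\ind_{\{\|X_{n,k}\|>\delta\}}]\to0$ for every $\delta>0$. Then $\sum_kX_{n,k}$ converges in distribution to the centered Gaussian law with covariance $\Sigma$, which may be singular.

\item[(A6)] \emph{Hurwitz's theorem}, in the form of \cite[Lemma 2.2]{Shirai}. The map $f\mapsto\zeros(f)$ is continuous on $\mathcal{A}(\C)\setminus\{0\}$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BBCKK} M.~Biskup, C.~Borgs, J.~T. Chayes, L.~J. Kleinwaks and R.~Koteck\'y, Partition function zeros at first-order phase transitions: a general analysis, \emph{Comm. Math. Phys.} \textbf{251} (2004), 79--131.

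\bibitem{BBL} E.~Bogomolny, O.~Bohigas and P.~Leboeuf, Distribution of roots of random polynomials, \emph{Phys. Rev. Lett.} \textbf{68} (1992), 2726--2729.

\bibitem{BS} R.~Bojani\'c and E.~Seneta, Slowly varying functions and asymptotic relations, \emph{J. Math. Anal. Appl.} \textbf{34} (1971), 302--315.

\bibitem{FK} H.~Flasche and Z.~Kabluchko, Expected number of real zeroes of random Taylor series, \emph{Commun. Contemp. Math.} \textbf{22} (2020), 1950059.

\bibitem{HS} J.~H\'ajek and Z.~\v{S}id\'ak, \emph{Theory of Rank Tests}, Academic Press, 1967.

\bibitem{IKM} A.~Iksanov, Z.~Kabluchko and A.~Marynych, Local universality for real roots of random trigonometric polynomials, \emph{Electron. J. Probab.} \textbf{21} (2016), Paper No.~63.

\bibitem{KKM} Z.~Kabluchko, B.~Khoruzhenko and A.~Marynych, On the distribution patterns of zeros for random polynomials with regularly varying coefficients, arXiv:2511.12302 (2025).

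\bibitem{KK} Z.~Kabluchko and A.~Klimovsky, Generalized random energy model at complex temperatures, arXiv:1402.2142 (2014).

\bibitem{Shirai} T.~Shirai, Limit theorems for random analytic functions and their zeros, \emph{RIMS K\^oky\^uroku Bessatsu} \textbf{B34} (2012), 335--359.

\bibitem{Starr} S.~Starr, Universality of correlations for random analytic functions, arXiv:1107.4135 (2011).

\bibitem{vdV} A.~W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
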